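# Preparing the Phase Diagram of the Transverse Field Ising Model with N Atomic Spins in Nearly Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground states of a long-range Ising simulator with $N$ spins can be prepared exponentially faster than its inverse critical gap $N^{1/3}$. The only control is a bounded, uniform transverse field. The couplings are fixed and may be nonuniform and frustrated, as they are in a trapped ion chain. The critical state is reached in time $O(\ln N)$, which is optimal. Every ordered ground state, including the GHZ state, is reached in a time that is optimal up to a factor $(\ln\ln N)^{3/2}$.

&nbsp;

A quantum simulator [1] can reveal magnetic order only if it reaches the ground state before it decoheres. Trapped ions, with their tunable long-range Ising couplings, are a leading platform for this task [2]. Edwards *et al.* [3] mapped the phase diagram of three ion spins by lowering a transverse field adiabatically. They estimated that the time needed for $N$ spins would follow the inverse critical gap, which is $N^{1/3}$ for uniform couplings [4]. Numerical optimal control of the uniform model gives the same scaling [5], and it remains the benchmark for preparing Greenberger-Horne-Zeilinger (GHZ) states with a transverse field [6]. Two-pulse protocols do better numerically for the uniform critical state, with a fitted time near $N^{0.12}$, but their fidelity stalls near $0.999$ [7]. Floquet pulses give GHZ-like states for power-law couplings [8]. Building on Ref. [9], Shou *et al.* [10] proved that GHZ encoding is possible in logarithmic time (in our units) if the two-spin couplings can be reprogrammed during the evolution.

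In this Letter we show that the transverse field alone reaches every point of the phase diagram, to any fixed accuracy, in nearly logarithmic time. The couplings need no permutation symmetry, so the evolution is not confined to the Dicke states. We use three known ideas: squeezing amplifies a weak nonlinearity [11], Gaussian and nonlinear gates together control an oscillator [12], and a field can be engineered backward from a mean-field trajectory [13]. The new ingredients are a cycle that enlarges a small cat state at a doubly exponential rate and error bounds that hold in the full $2^N$-dimensional space.

We consider the Hamiltonian

$$H=-\sum_{i<j}J_{ij}\,\sigma_z^{(i)}\sigma_z^{(j)}-B\sum_i\sigma_x^{(i)},\tag{1}$$

which is that of Ref. [3] up to signs and a relabeling of axes. The diagonal of the real symmetric matrix $J$ does not enter Eq. (1) and may be chosen freely. Let $J$ have eigenvalues $\lambda_k$ and orthonormal eigenvectors $b_{i,k}$. We assume, for constants $A\ge1$ and $0<\delta\le1$, that

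$$|J_{ij}|\le A/N,\qquad \sum_jJ_{ij}=1,\qquad \lambda_k\le1-\delta\quad(k\ge2).\tag{2}$$

The uniform mode thus has $\lambda_1=1$, which sets the unit of energy, and $\sum_k\lambda_k^2\le A^2$. For $B>0$ the ground state $\Psi_B$ is unique by the Perron-Frobenius theorem, and it is even under the parity $\mathcal P=\prod_i\sigma_x^{(i)}$. At $B=0$ the even ground state $\Psi_0$ is the GHZ state. All evolutions start with every spin along $+x$, and states are compared in norm up to a phase. We prove three statements.

**(a)** Fix a final field $B_f\ge0$ and an error $\varepsilon>0$. For all large $N$ there is a piecewise continuous waveform with $|B(t)|\le C_\varepsilon$ that prepares $\Psi_{B_f}$ within $\varepsilon$ in a time

$$T\le\begin{cases}C_\varepsilon\ln N,&B_f\ge1,\\ C_\varepsilon\ln N\,(\ln\ln N)^{3/2},&B_f<1.\end{cases}\tag{3}$$

The same waveform works for every $J$ obeying Eq. (2).

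**(b)** For $B_f\le1$, any waveform that reaches fidelity $1/2$, however strong the field, has $T\ge(\ln N)/(6A)-C$.

**(c)** At the critical field $B=1$, the gap in the even sector is $(e_2-e_0+o(1))N^{-1/3}$, where $e_0<e_1<\cdots$ are the levels of $p^2+x^4/2$.

Throughout, $C$ and $c$ are positive constants that depend only on $A$, $\delta$ and the final field, while $C_\varepsilon$ may also depend on $\varepsilon$. Terms $o(1)$ vanish as $N\to\infty$, uniformly in $J$. The symbol $\asymp$ denotes equality up to constant factors.

We first compare the spins with oscillators, working in a frame that follows the mean field [14]. Let the unit vector $\mathbf m(t)$ solve

$$\dot{\mathbf m}=2\,\mathbf m\times\mathbf h,\qquad \mathbf h=(B,0,m_z).\tag{4}$$

Put $s=\sqrt{1-m_z^2}$ and use the axes $\mathbf e_3=\mathbf m$, $\mathbf e_1=(\hat{\mathbf z}-m_z\mathbf m)/s$ and $\mathbf e_2=\mathbf e_3\times\mathbf e_1$. Define $n_i=(1-\sigma_3^{(i)})/2$, $\mathcal N=\sum_in_i$ and $D_i=\sigma_z^{(i)}-m_z=s\sigma_1^{(i)}-2m_zn_i$. Because the row sums of $J$ are equal, every spin feels the same mean field $\mathbf h$. Up to a constant, the exact Hamiltonian in the moving frame is

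$$H'=\omega\mathcal N-\frac12\sum_{i\ne j}J_{ij}D_iD_j+m_z\sum_iJ_{ii}D_i,\tag{5}$$

with $\omega=2\mathbf h\cdot\mathbf m+\mathbf e_2\cdot\dot{\mathbf e}_1=2Bm_x/s^2$.

Regard the spins as bosons $a_i$ with at most one quantum per site, and let $\Pi$ project Fock space onto this subspace. With $q_i=a_i+a_i^\dagger$, one checks on number states that $\sigma_1^{(i)}\Pi=\Pi(q_i-a_i^\dagger a_i^2)$ and $n_i\Pi=\Pi a_i^\dagger a_i$. These Dyson-Maleev substitutions [15] turn $H'$ into an operator $\tilde H$ with $H'\Pi=\Pi\tilde H$. Since the spin evolution is unitary and $\|\Pi\|=1$, the distance between the true state and $\Pi\psi(t)$ grows at a rate at most $\|(i\partial_t-\tilde H)\psi\|$ for any trial state $\psi$. We compare $\tilde H$ with

$$\begin{aligned}H_2&=\omega\mathcal N-\frac{s^2}2\sum_{i,j}J_{ij}:\!q_iq_j\!:\\&=\frac\omega2\sum_k\left[p_k^2+(1-\theta\lambda_k)x_k^2\right]+\text{const},\end{aligned}\tag{6}$$

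where $\theta=2s^2/\omega$, the colons denote normal ordering, and $x_k,p_k$ are the mode quadratures.

Our trial states are products $\psi=\varphi\otimes\chi$. Here $\varphi$ is a state of the uniform mode, whose operators we call $a$, $x$ and $p$. The factor $\chi$ is a centered Gaussian state of the modes $k\ge2$, which we call spin waves. Write $a_i=a/\sqrt N+c_i$ and $\Lambda=\ln^2N$. For some width $w$ with $\Lambda\le w\le C\sqrt N$, we require

$$\|\mathcal O\varphi\|\le Cw^d,\qquad |\langle c_ic_j\rangle|,\ |\langle c_i^\dagger c_j\rangle|\le\Lambda^2/N\tag{7}$$

for all monomials $\mathcal O$ of degree $d\le6$ in $x$ and $p$.

The correlations in Eq. (7) will be entries of matrices $f(K)$ with $f(0)=0$, where $K=J-J^0$ and $J^0_{ij}=1/N$. If $|f'|,|f''|\le M$ on $[-A,1-\delta]$, then $f(K)=f'(0)K+Kf_2(K)K$ with $|f_2|\le M$. The columns of $K$ have squared norm at most $C/N$, so

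$$|f(K)_{ij}|\le CM/N.\tag{8}$$

Each two-site term of $\tilde H$ has the form $\sum_{i\ne j}J_{ij}\mathcal O_i\mathcal O_j'$, where the on-site monomials are normal ordered and contain at most one creation operator each. Consider a part of such a term with $d$ uniform-mode factors and $d'$ spin-wave factors. Its squared norm is a sum over four sites, with weights at most $A^2/N^2$, to which we apply Wick's theorem in $\chi$. Every contraction is $O(\Lambda^2/N)$, apart from a Kronecker delta when a creation operator meets the adjoint of one. These deltas involve disjoint pairs of site indices, so each of them also costs a factor $1/N$. The norm is therefore at most $CN(w/\sqrt N)^d(\Lambda/\sqrt N)^{d'}$.

The same bound holds for single-site sums $\sum_i\mathcal O_i$ with bounded weights. The only term not covered is $\sum_iJ_{ii}a_i^{\dagger2}$ in $H_2$, where two deltas coincide and add $CN^{-1/2}$ to the norm. All cubic terms carry a factor $m_z$, and hence

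$$\|(\tilde H-H_2)\psi\|\le C\left(\frac{|m_z|w^3}{\sqrt N}+\frac{w^4}N+\frac1{\sqrt N}\right).\tag{9}$$

For $\mathbf m=\hat{\mathbf x}$ we can retain the quartic term of the uniform mode, $V=N^{-1}\!:\!(a+a^\dagger)a^\dagger a^2\!:$, and obtain

$$\|(\tilde H-H_2-V)\psi\|\le C\left(\frac{\Lambda w^3}N+\frac{w^6}{N^2}+\frac1{\sqrt N}\right).\tag{10}$$

The operator $NV$ equals $x^4/2$ plus terms that contain $p$ or have degree at most two. We also have $\|(1-\Pi)\psi\|^2\le\sum_i\|a_i^2\psi\|^2\le Cw^4/N$.

We can now determine the ground states across the phase diagram. For $0<B<1$, the mean-field energy $e(\mathbf m)=-m_z^2/2-Bm_x$ attains its minimum $e_*$ on the unit ball at $\mathbf m_\pm=(B,0,\pm\sqrt{1-B^2})$, where $\theta=B^2$. For $B>1$ the only minimum is $\mathbf m_+=\hat{\mathbf x}$, where $\theta=1/B$. In the frame of $\mathbf m_+$, the operator $H_2$ is gapped and has a Gaussian ground state $\psi_B$ of energy $E_2$. Let $\Phi_B$ be $\Pi\psi_B$ expressed in the laboratory frame. We claim that

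$$\Psi_B=\begin{cases}\Phi_B+o(1),&B>1,\\(\Phi_B+\mathcal P\Phi_B)/\sqrt2+o(1),&0<B<1.\end{cases}\tag{11}$$

To locate the magnetization, write $H=(1-\delta/2)H_{J'}+(\delta/2)H_{J^0}$, where the subscript gives the coupling matrix and $J'=J^0+K/(1-\delta/2)$. All eigenvalues of $J'$ are at most 1, so product states have $\langle H_{J'}\rangle\ge Ne_*-C$. The two-spin marginals of any state agree with those of some separable state to $O(N^{-1/3})$ in trace norm, on average over pairs [16]. Hence $H_{J'}\ge Ne_*-o(N)$. Since the ground energy of $H$ is at most $Ne_*+C$, we find $\langle H_{J^0}\rangle\le Ne_*+o(N)$ in $\Psi_B$.

The components of $N^{-1}\sum_i\boldsymbol\sigma^{(i)}$ commute up to $O(1/N)$. Along any convergent subsequence, their moments therefore tend to those of a probability measure on the unit ball with mean energy $e_*$. This measure is supported on the minima of $e$, with equal weights by parity. In particular the squared Ising magnetization tends to $\max(0,1-B^2)$.

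We finish the proof of Eq. (11) by localizing the excitation number, as is done for Bose gases [17]. Fix a small $\zeta>0$. Let $F$ be the function of $\mathcal N$ that equals 1 up to $\zeta N/2$ and falls linearly to 0 at $\zeta N$. Then $\|F\Psi_B\|^2$ tends to $1/2$ for $B<1$ and to 1 for $B>1$. The operator $H'$ has norm $O(N)$ and changes $\mathcal N$ by at most two, so $\|[F,[H',F]]\|\le C/(\zeta^2N)$. The normalized state $F\Psi_B$ thus has the ground energy up to $o(1)$. By Eqs. (8) and (9), that energy is at most $E_2+o(1)$.

For spin states supported on $\mathcal N\le\zeta N$, we have

$$|\langle H'\rangle-\langle H_2\rangle|\le C\sqrt\zeta\,\langle\mathcal N+1\rangle.\tag{12}$$

Indeed, the Cauchy-Schwarz inequality bounds the cubic term of Eq. (5) by $C(\langle\mathcal N^2\rangle\langle\mathcal N\rangle/N)^{1/2}$. The quartic term is at most $C\langle\mathcal N^2\rangle/N$, and the terms with $J_{ii}$ are at most $C(\langle\mathcal N\rangle/N)^{1/2}$. If $\mathcal N_q$ counts the quasiparticles of $H_2$, then $H_2\ge E_2+c\mathcal N_q$ and $\mathcal N\le C(\mathcal N_q+1)$, the latter because $\sum_k\lambda_k^2\le A^2$. The normalized state $F\Psi_B$ therefore has $\langle\mathcal N_q\rangle\le C\sqrt\zeta+o(1)$. Letting $\zeta\to0$ shows that $|\langle\Phi_B|\Psi_B\rangle|^2$ tends to $1/2$ or 1. For $B<1$, the state $\mathcal P\Phi_B$ has the same overlap and the opposite magnetization, which proves Eq. (11).

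At $B=1$ the uniform mode contributes only $p^2$ to $H_2$. Let $\chi$ be the spin-wave ground state, let $E_2$ be the bottom of the spectrum of $H_2$, and let $\mathcal N_q$ count spin-wave quasiparticles only. Let $\varphi_n$ be the eigenfunctions of $p^2+x^4/(2N)$. Equation (10) with $w\asymp N^{1/6}$ gives, for each fixed $n$,

$$\|(H'-E_2-N^{-1/3}e_n)\,\Pi(\varphi_n\otimes\chi)\|=o(N^{-1/3}).\tag{13}$$

To see that these states exhaust the low spectrum, take an eigenvector $\Psi$ with energy at most $E_2+O(N^{-1/3})$. Here $\langle H'\rangle=\langle H_2\rangle+\sum_iJ_{ii}\langle n_i\rangle$ exactly, and $\mathcal N\le x^2+p^2+C(\mathcal N_q+1)$. It follows that

$$\langle p^2\rangle+\langle\mathcal N_q\rangle\le O(N^{-1/3})+C\langle x^2\rangle/N.\tag{14}$$

Since no site is doubly occupied, $\sum_ia_i^2\Psi=0$, and so $\sum_k\langle x_k^2-p_k^2\rangle=0$. A spin wave with mean quasiparticle number $\bar n_k$ contributes $\lambda_k/2+O(\lambda_k^2+\sqrt{\bar n_k}+\bar n_k)$ to this sum. Using $|\mathrm{tr}\,K|\le C$, we obtain

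$$\langle x^2\rangle\le\langle p^2\rangle+C\left(1+\sqrt{N\langle\mathcal N_q\rangle}+\langle\mathcal N_q\rangle\right).\tag{15}$$

Together these bounds give $\langle\mathcal N_q\rangle\to0$ and $\langle N^{-1/3}x^2+N^{1/3}p^2\rangle=O(1)$. By compactness, $\Psi$ is approximated to any fixed accuracy by a bounded number of the states $\varphi_n\otimes\chi$. The $e_n$ are distinct, so Eq. (13) allows only one of these overlaps to survive. It also shows that every $n$ occurs, and orthogonal eigenvectors cannot approach the same state. This proves (c) and gives

$$\Psi_1=\Pi(\varphi_0\otimes\chi)+o(1).\tag{16}$$

Trapped ions supply couplings of the required kind. With uniform illumination and beatnote detuning $\mu$, the $b_{i,k}$ are the transverse normal modes, with frequencies $\nu_k$, and $\lambda_k=(\mu^2-\nu_1^2)/(\mu^2-\nu_k^2)$ [3]. The center-of-mass mode is uniform, so the row sums are equal automatically. For $\mu>\nu_1$ the physical Hamiltonian is $-H$. Complex conjugation then shows that our waveform prepares its highest state.

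We verify the rest of Eq. (2) for an equally spaced chain [18]. There $\nu_1^2-\nu_k^2$ is proportional to the eigenvalue $L_k$ of the matrix $L$ with quadratic form $\sum_{i<j}(y_i-y_j)^2/|i-j|^3$. Set $\mu^2-\nu_1^2=\xi(\nu_1^2-\nu_2^2)$ for any fixed nonzero $\xi>-1$. Then $\lambda_k=\xi/(\xi+L_k/L_2)$, so the third condition holds and $|\lambda_k|=O(L_2/L_k)$ for $k\ge2$.

Reflecting $y$ onto a ring of $2N$ sites multiplies the quadratic form by a factor between 2 and 4. Thus $L$ is comparable to a matrix with eigenvectors $\cos[\pi l(i-\frac12)/N]$ and eigenvalues $\asymp(l/N)^2\ln(eN/l)$. Consequently $L_2\asymp N^{-2}\ln N$, and the inverse of $L$ on the spin waves has diagonal entries $O(N/\ln N)$. This gives $|K_{ij}|\le\max_i\sum_{k\ge2}|\lambda_k|b_{i,k}^2=O(1/N)$, as required. The nonuniformity is not small, since $\lambda_2=\xi/(1+\xi)$. For $\xi<-1/2$ we have $\lambda_2<-1$, which forces bonds of both signs at large $N$.

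We now construct the waveform, which has four stages. It suffices to reach an error $C\varepsilon+o(1)$ for small $\varepsilon$. We use a speed $v=v_0$ if $B_f\ge1$ and $v=v_0/\sqrt{\ln\ln N}$ if $B_f<1$, where the small constant $v_0$ is chosen last. The spin-wave state $\chi$ evolves from the vacuum under $H_2$. Its evolution depends only on the waveform and on $\mathbf m(t)$, and we check at the end that it obeys Eq. (7).

Gaussian states are tracked as follows. Under $\frac\Omega2(W^2/Z+ZQ^2)$ with $[Q,W]=i$, the state $e^{-\Gamma Q^2/2}$ evolves by $\dot\Gamma=i\Omega(Z-\Gamma^2/Z)$, and the ground state has $\Gamma=Z$. This flow consists of Möbius maps that preserve the hyperbolic metric $|d\Gamma|/\mathrm{Re}\,\Gamma$. Two Gaussians at distance $\rho$ in this metric have fidelity $1/\cosh(\rho/2)$. For any comparison curve $\tilde\Gamma(t)$,

$$\frac{d}{dt}\rho(\Gamma,\tilde\Gamma)\le\frac{|\dot{\tilde\Gamma}-i\Omega(Z-\tilde\Gamma^2/Z)|}{\mathrm{Re}\,\tilde\Gamma},\tag{17}$$

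so errors add without being amplified.

The choice $\tilde\Gamma=Z$ bounds the growth of $\rho(\Gamma,Z)$ by the total variation of $\ln Z$. The choice $\tilde\Gamma=Z(1+iy)$, with $y=\dot Z/(2\Omega Z)$, makes the right side of Eq. (17) equal to $|\dot y+\Omega y^2|$. We call a ramp slow if it lasts a time $\ln N$ and follows a fixed smooth step that is flat at both ends. On our slow ramps, $\Omega^{\pm1}$ and the first two derivatives of $\ln Z$ and $\ln\Omega$ with respect to $t/\ln N$ are bounded by $C_\varepsilon$ times a power of $1/v$. Such a ramp adds only $o(1)$ to $\rho(\Gamma,Z)$.

The first stage is a slow ramp from $B=1/\varepsilon$ to $B=1/(1-v^2)$, with $\mathbf m=\hat{\mathbf x}$. By Eqs. (9) and (17), it leaves the uniform mode in the state $e^{-vx^2/2}$ with error $C\varepsilon+o(1)$. If $B_f>1$, we ramp to $B_f$ instead and stop.

The second stage crosses the critical region with a fixed number of gates. Put $B=1/(1-v^2u)$, $d\tau=vB\,dt$, $X=\sqrt v\,x$ and $P=p/\sqrt v$. In the time $\tau$, the uniform part of $H_2$ is exactly $P^2+uX^2$. The values $u=1$ and $u=4$ give periodic evolutions that together generate $\mathrm{SL}(2,\mathbb R)$. Any fixed Gaussian gate generated by quadratic forms in $X$ and $P$ is therefore a finite sequence of such pulses, and by Eq. (9) its error is $o(1)$.

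A quartic gate is obtained from an echo. We apply $u=-1$ for a time $\tau_0$, then $u=1$ for a time $\pi/4$, and then $u=-1$ again for $\tau_0$. With $Y_\pm=(X\pm P)/2$, the linear evolution gives $X(\tau)=\alpha Y_++\alpha'Y_-$ with $|\alpha'|\le1$. The coefficient $\alpha$ grows exponentially from 1 to $e^{2\tau_0}$, stays within a factor $\sqrt2$ of that value, and then decays to 1. The net linear map is a quarter turn for every $\tau_0$.

Let $S(\tau)$ be the Gaussian propagator and let $\varphi$ be a fixed Schwartz function. We use the trial state

$$S(\tau)\,e^{-i\kappa(\tau)Y_+^4}\varphi,\qquad \kappa(\tau)=\int_0^\tau\frac{\alpha^4\,d\tau'}{2Nv^3B}.\tag{18}$$

Any fixed final value $\kappa>0$ is reached with $e^{8\tau_0}\asymp\kappa Nv^3$, in a physical time $O(v^{-1}\ln N)$. A monomial of degree $d$ in $X$ and $P$ has norm $O(\alpha^d)$ on this state, so we may take $w=O(N^{1/4})$.

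The echo has three sources of error. The remainder in Eq. (10) is $O(\Lambda N^{-1/4})$ and integrates to $o(1)$. Replacing $X(\tau)^4$ by $\alpha^4Y_+^4$ costs $O(\int\alpha^3d\tau/Nv^3)=o(1)$. Finally, the quartic terms of $V$ that contain $p$ are smaller than $x^4/2N$ by a factor $v$, and its terms of lower degree integrate to $o(1)$. Combined with fixed Gaussian gates, the echo thus implements $e^{-i\kappa X^4}$ with error $O(v)+o(1)$.

Now let $\phi_\beta$ be the ground state of $P^2+\beta X^2+X^4/2$. It is nondegenerate and gapped for every $\beta$. By the harmonic approximation theorem [19], it approaches a Gaussian in norm as $\beta\to+\infty$. As $\beta\to-\infty$ it approaches the normalized cat state

$$\sum_\pm\exp\left[-\frac{G_0}2\left(\frac X{\sqrt{|\beta|}}\mp1\right)^2\right],\qquad G_0=\sqrt2\,|\beta|^{3/2}.\tag{19}$$

We apply the adiabatic theorem on a compact interval of $\beta$, approximate the ramp by steps, and use the Trotter formula for each step [20]. This shows that any $\phi_\beta$ is reached within $\varepsilon$ by finitely many Gaussian and quartic gates. The sequence does not depend on $N$ or $v$, and all its intermediate states are Schwartz functions. Running it on the spins takes a time $C_\varepsilon v^{-1}\ln N$ and adds an error $C_\varepsilon v+o(1)$.

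The second stage ends with a dilation, which is one pulse $u=-1$ between two fixed Gaussian gates. It has $w\le C_\varepsilon N^{1/6}$, so it takes a time $C_\varepsilon v^{-1}\ln N$ and has error $o(1)$ by Eq. (9). For $B_f=1$ we take $\beta=0$, dilate $\phi_0$ into $\varphi_0$, and stop.

For $B_f<1$ we take $\beta$ so negative that Eq. (19) is accurate to $\varepsilon$ and $G_0\ge\varepsilon^{-4}$. Define $r_0$ by $G_0=Nr_0^3/2$, and dilate until the peaks lie at $x=\pm r_0\sqrt{N/2}$. Each branch is then a displaced copy of $e^{-r_0x^2/2}$. To turn the displacement into a spin rotation, we use the identity

$$\sum_i\sigma_2^{(i)}\,\Pi=\Pi\Big(\sqrt{2N}\,p+i\sum_ia_i^\dagger a_i^2\Big).$$

It shows that the displacement equals a rotation by $\arcsin r_0$, with error $O(r_0w^3/\sqrt N)+o(1)=o(1)$. We follow the branch with $m_z=r_0$ in its own frame. The other branch is its parity image at all later times.

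The third stage enlarges the cat. Write $m_x=-\tanh\ell$ and $m_z+im_y=re^{i\vartheta}$, where $r=\mathrm{sech}\,\ell\asymp e^\ell$ for $\ell\le0$. Equation (4) becomes

$$\dot\ell=-\sin2\vartheta,\qquad B=m_x\cos^2\vartheta+\dot\vartheta/2.\tag{20}$$

Any path $\ell(t)$ with $|\dot\ell|<1$ therefore determines a field that produces it. We build the path from rest-to-rest moves of length at least 1, which accelerate at the rate $v^2$, coast at the speed $v$, and decelerate at the rate $v^2$. A move spends a time $\asymp1/v$ in each unit interval of $\ell$.

Under $H_2$, the vector $\Delta\mathbf m=\sqrt{2/N}\,(x\mathbf e_1+p\mathbf e_2)$ obeys the linearization of Eq. (4). In terms of the corresponding deviations $\Delta\ell$ and $\Delta\vartheta$, the variables $Q=\Delta\ell$ and $W=-Nr^2\Delta\vartheta/2$ are canonical, and

$$x^2+p^2=\frac{Nr^2}2Q^2+\frac2{Nr^2}W^2.\tag{21}$$

Linearizing Eq. (20) at fixed $B$ gives

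$$\dot Q=\frac{4\cos2\vartheta}{Nr^2}\,W,\qquad \dot W=-Nr^4\cos^2\vartheta\;Q.\tag{22}$$

At rest this oscillator has $\Omega=2r$ and $Z=Nr^3/2$. Our branch has $\Gamma=G_0$, so it starts in the oscillator ground state at $r_0$.

One cycle carries the oscillator ground state at $r_j$ to the one at a larger $r_{j+1}$. Define

$$G=\frac{Nr_j^3}2,\qquad \eta=\frac{r_j}v,\qquad g=\min(G,1/\eta)^{1/4},\qquad r_{j+1}=r_j(1+g^2)^{1/3}.\tag{23}$$

We run cycles as long as $\eta\le\varepsilon^3$. By Eq. (22), the ratio $\gamma=\Gamma/G$ obeys

$$\dot\gamma=if_+-if_-\gamma^2,\qquad f_+=\frac{2r^4}{r_j^3}\cos^2\vartheta,\qquad f_-=\frac{2r_j^3}{r^2}\cos2\vartheta.\tag{24}$$

The first term dominates for $r\gg r_j$ and the second for $r\ll r_j$, so we can apply them one at a time.

In the first half of the cycle we move out to $r_+$ and back to $r_j$. Since $\int f_+dt\asymp\eta(r_+/r_j)^4$, we can choose $r_+$ by continuity so that this integral equals $g$. Meanwhile $\int f_-dt\le C\eta$. The comparison curve $\tilde\gamma=1+i\int f_+dt$ ends at $1+ig$, and Eq. (17) bounds its error by $C\eta g^2$.

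In the second half we move in to $r_-$ and then out to $r_{j+1}$. We choose $r_-$ so that $\int f_-dt=g/(1+g^2)$, which gives $r_-^2\asymp\eta g\,r_j^2$. The comparison curve

$$\frac1{\tilde\gamma}=\frac1{1+ig}+i\int f_-\,dt\tag{25}$$

has $\mathrm{Re}\,\tilde\gamma\ge1$. It ends at $\tilde\gamma=1+g^2$, which is exactly the ground state at $r_{j+1}$. Its error is at most $\int f_+dt\le C\eta g^{8/3}$.

Because $1\le g\le\eta^{-1/4}$ and $\eta$ is small, all four moves have length at least 1, and $r\le v$ throughout. The cycle lasts at most $Cv^{-1}\ln N$ and adds at most $C\eta^{1/3}$ to $\rho$. Both $G$ and $\eta$ grow at least geometrically from cycle to cycle, so the accumulated distance is at most $C\varepsilon$.

We must also bound the departure of the spins from this Gaussian evolution. Both comparison curves satisfy $\mathrm{Re}\,\tilde\gamma\ge1$ and $|\tilde\gamma|^2/\mathrm{Re}\,\tilde\gamma\le1+g^2$. These quantities change by at most a factor $e^\rho$ over a distance $\rho$. Hence $\langle Q^2\rangle\le C/G$ and $\langle W^2\rangle\le CGg^2$, and Eq. (21) with $r\ge r_-$ allows the width

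$$w^2=C\left(Nr^2/G+g+\Lambda^2\right).\tag{26}$$

Since $|m_z|\le r$, the first term contributes at most $Cf_+G^{-1/2}$ to Eq. (9). This integrates to $CgG^{-1/2}\le CG^{-1/4}$ over one cycle, and to $CG_0^{-1/4}\le C\varepsilon$ over all cycles. Since $g\le N^{1/12}$, the remaining terms contribute $O(N^{-3/8})$ per unit time.

Few cycles are needed. If $G\le1/\eta$, a cycle raises $G$ to at least $G^{3/2}$. Otherwise it raises $\eta$ to at least $\eta^{5/6}$. Because $2\le G\le N$ and $N^{-1/3}\le\eta\le1/2$, each case occurs $O(\ln\ln N)$ times. The third stage therefore lasts at most $Cv^{-1}\ln N\ln\ln N$ and has error $C\varepsilon+o(1)$. It ends at rest with $\varepsilon^3v\le r\le v$.

The fourth stage is a slow ramp of $\ell$ to the point where $m_x=B_f$. Here $\Omega\ge r\ge\varepsilon^3v$ and $w=\Lambda$ for large $N$, so Eqs. (9) and (17) add only $o(1)$ to the error.

If $B_f=0$, we end this ramp at $m_x=\varepsilon$. There $\theta=\varepsilon^2$, so the Gaussian ground state is within $C\varepsilon^2$ of the vacuum, which is the product state along $\mathbf m$. We then bring $\ell$ smoothly to zero in unit time, keeping $s\le C\varepsilon$. Applied to this product state, $H'$ has norm at most $C(s^2+N^{-1/2})$. The branch therefore ends with all spins up, with error $C\varepsilon+o(1)$.

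It remains to check that the spin waves stay close to their ground state. A spin wave with eigenvalue $\lambda\in[-A,1-\delta]$ has $Z=\sqrt{1-\theta\lambda}$ and $\Omega=\omega Z$. In the first stage $\theta=1/B\le1$. In the second and third stages $|\theta-1|\le Cv^2$, and on the last slow ramp $\theta=m_x^2+o(1)$. For small $v_0$ we thus have $Z^2\ge\delta/2$, and the $\theta$-derivatives of $\ln Z$ are $O(|\lambda|)$.

The initial distance $\rho(\Gamma,Z)$ is at most $C\varepsilon|\lambda|$, and the two slow ramps add $|\lambda|\,o(1)$. The second stage has a fixed number of jumps in $\theta$, each of size $O(v^2)$. During a move, $\theta$ is a smooth function of $r^2$, $\vartheta^2$ and $\dot\vartheta$, each of which has total variation $O(v^2)$. The total variation of $\theta$ over the second and third stages is therefore at most $C_\varepsilon v_0^2$. This is the reason for the factor $\sqrt{\ln\ln N}$ in the definition of $v$. Choosing $v_0$ so that $C_\varepsilon v_0\le\varepsilon$, we obtain

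$$\rho(\Gamma_k,Z_k)\le C\varepsilon|\lambda_k|\tag{27}$$

at all times, for large $N$. Since $\sum_k\lambda_k^2\le A^2$, the whole state $\chi$ is within $C\varepsilon$ of the spin-wave ground state.

Equation (27) also shows that the $2\times2$ propagator of each spin wave is bounded uniformly in $\lambda$ and $t$. Its generator is affine in $\lambda$, so Duhamel's formula bounds its first two $\lambda$-derivatives by $CT^2$. The spin-wave correlations are quadratic in this propagator and vanish at $\lambda=0$. Equation (8) then bounds them by $CT^2/N\le\Lambda^2/N$, as assumed in Eq. (7). Adding the two branches when $B_f<1$, and comparing with Eq. (11), Eq. (16) or the GHZ state, completes the proof of (a).

The lower bound (b) follows from a growth estimate of the kind used for signaling times [21]. Take $\mathcal N=\sum_i(1-\sigma_x^{(i)})/2$, which commutes with the field term. Only the pair operator $R=\sum_{i\ne j}J_{ij}a_ia_j$ and its adjoint change $\mathcal N$. Between the sectors with $n+2$ and $n$ excitations, $R$ has norm at most $A\sqrt{(n+1)(n+2)}$. Therefore

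$$\frac d{dt}\langle\mathcal N\rangle\le2|\langle R\rangle|\le2A\langle\mathcal N+1\rangle,\tag{28}$$

and $\langle\mathcal N\rangle\le e^{2AT}$. By Eqs. (11) and (16), and directly for the GHZ state, every target with $B_f\le1$ has $\mathcal N\ge cN^{1/3}$ with probability at least $0.9$. In a state with fidelity $1/2$, this event has probability at least $(\sqrt{0.5}-\sqrt{0.1})^2$. Hence $e^{2AT}\ge cN^{1/3}$, which proves (b).

The critical gap thus does not set the preparation time for this class of simulators. Our results are asymptotic, and we have not optimized the dependence of $C_\varepsilon$ on the error. They concern the ideal Hamiltonian of Eq. (1), with time measured in units of the inverse collective coupling, and do not include phonon excitation or decoherence. The waveform requires $N$ and the collective coupling to be known, but it does not depend on the individual bonds. Whether the factor $(\ln\ln N)^{3/2}$ can be removed in the ordered phase remains open.

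&nbsp;

[1] R. P. Feynman, Int. J. Theor. Phys. **21**, 467 (1982).

[2] D. Porras and J. I. Cirac, Phys. Rev. Lett. **92**, 207901 (2004); C. Monroe *et al.*, Rev. Mod. Phys. **93**, 025001 (2021).

[3] E. E. Edwards *et al.*, Phys. Rev. B **82**, 060412(R) (2010), arXiv:1005.4160.

[4] R. Botet and R. Jullien, Phys. Rev. B **28**, 3955 (1983); S. Dusuel and J. Vidal, Phys. Rev. Lett. **93**, 237204 (2004).

[5] T. Caneva, T. Calarco, R. Fazio, G. E. Santoro, and S. Montangero, Phys. Rev. A **84**, 012312 (2011).

[6] Z. Wen and Y.-C. Liu, arXiv:2612.50416.

[7] L. Innocenti, G. De Chiara, M. Paternostro, and R. Puebla, arXiv:2007.07381.

[8] X. Zhang, Y. Chen, and Y.-C. Liu, arXiv:2602.21839.

[9] C. Yin, Phys. Rev. Lett. **134**, 130604 (2025).

[10] L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.

[11] M. Bartkowiak, L.-A. Wu, and A. Miranowicz, arXiv:1210.2384; R. Yanagimoto *et al.*, arXiv:1912.11408.

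[12] S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999).

[13] T. Hatomura, arXiv:1705.03168; D. Guéry-Odelin *et al.*, Rev. Mod. Phys. **91**, 045001 (2019).

[14] K. Hepp, Commun. Math. Phys. **35**, 265 (1974); A. Lerose *et al.*, Phys. Rev. Lett. **120**, 130603 (2018).

[15] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); S. V. Maleev, Sov. Phys. JETP **6**, 776 (1958).

[16] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[17] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[18] G.-D. Lin *et al.*, Europhys. Lett. **86**, 60004 (2009).

[19] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[20] J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987); M. Reed and B. Simon, *Methods of Modern Mathematical Physics I*, Theorem VIII.31.

[21] A. Y. Guo, M. C. Tran, A. M. Childs, A. V. Gorshkov, and Z.-X. Gong, Phys. Rev. A **102**, 010401(R) (2020).
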